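\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\rn{\mathbb R^n}
\newcommand\rnp{\mathbb R^{n+1}_+}
\newcommand\Nl{\mathcal N}
\newcommand\Capa{\operatorname{Cap}}
\allowdisplaybreaks

\title[Sharp solvability criteria for Robin problems]{Sharp solvability criteria for strongly nonlinear Robin problems in the half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonnegative boundary measures for which a nonlinear Robin problem for harmonic or polyharmonic functions in a half-space has a positive solution are characterized, up to a dimensional factor. The nonlinearity is any continuous non-decreasing function vanishing at zero. The criterion couples a pointwise bound for the solution to the linear problem with a testing condition or with a capacitary inequality. The capacitary inequality alone, which settles the case of powers, is shown to suffice exactly when an explicit doubling condition holds. It does not suffice for exponential nonlinearities. The largest rearrangement-invariant space of data is identified. The existence theorem of Cianchi, Diebou and Slav\'ikov\'a in Orlicz spaces follows as a special case, without its Lipschitz assumption.
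\end{abstract}

\maketitle

\section{Introduction}\label{intro}

We ask which boundary data $\mu$ can be prescribed in the nonlinear Robin problem
\begin{equation}\label{P1}
\begin{cases}
\Delta u=0 & \text{in } \rnp\\
-\dfrac{\partial u}{\partial x_{n+1}}=\Nl(u)+\mu & \text{on } \partial\rnp,
\end{cases}
\end{equation}
and in its polyharmonic version
\begin{equation}\label{P}
\begin{cases}
\Delta^m u=0 & \text{in } \rnp\\
\dfrac{\partial \Delta^k u}{\partial x_{n+1}}=0,\quad k=0,\dots,m-2, & \text{on } \partial\rnp\\[2mm]
(-1)^m\dfrac{\partial \Delta^{m-1}u}{\partial x_{n+1}}=\Nl(u)+\mu & \text{on } \partial\rnp.
\end{cases}
\end{equation}
Here $n\geq2$, $2m<n+1$, the function $\Nl:\R\to\R$ is continuous, and $\mu$ is a Radon measure on $\partial\rnp$, which is identified with $\rn$. Problem \eqref{P1} is the case $m=1$ of \eqref{P}. Throughout, we set
\[
\ell=2m-1,\qquad \sigma=n-\ell,\qquad q=\frac n{n-\ell},\qquad\text{so that}\quad \sigma(q-1)=\ell .
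\]

For nonlinearities of power type, problem \eqref{P1} is studied, for instance, in \cite{Ag,AL}. General growths were first considered for \eqref{P} by Cianchi, Diebou and Slav\'ikov\'a \cite{CDS}, whose work is our starting point. They assume that $|\Nl(t)|\leq A(|t|^q)$ for a Young function $A$ subject to a two-sided doubling condition, and that $\Nl$ obeys a matching Lipschitz estimate. They prove that a solution exists if $\mu$ is a function with small norm in an Orlicz space $L^E(\rn)$ built upon $A$ \cite[Theorems 3.2 and 3.13]{CDS}. This condition on the datum is sufficient, but not necessary.

The trace of a solution satisfies the integral equation
\begin{equation}\label{IE}
v=I(\Nl(v))+I\mu\qquad\text{in }\rn,
\end{equation}
where $I$ is the Riesz potential of order $\ell$. When $\Nl$ is a power and $\mu\geq0$, equations of this kind are well understood. Up to constants, solvability is equivalent to an inequality between $\mu$ and a capacity, to a testing condition, and to a pointwise inequality between potentials \cite{AP,BC,KV,MV,PV}.

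Less is known beyond powers. For convex $\Nl$, Baras and Pierre \cite{BP} gave an exact but implicit criterion by duality. Pointwise lower bounds for monotone $\Nl$ are due to Grigor'yan and Verbitsky \cite{GV}. For exponential $\Nl$, Nguyen and V\'eron \cite{NV} proved that an Orlicz capacitary inequality is necessary, and that a different condition, of Morrey type, is sufficient; see \cite{MW} for a recent extension of the sufficiency part. The nonlinearities that admit some positive supersolution were determined in \cite{AGQ} for $\ell=2$ (in exterior domains), and by Jleli and Samet \cite{JS} for $0<\ell<2$.

Our first result, Theorem \ref{T:char}, is a necessary and sufficient condition on $\mu\geq 0$ which applies to every continuous non-decreasing $\Nl$ vanishing at $0$. No convexity, doubling or Lipschitz property is assumed, and the constants do not depend on $\Nl$. The condition has two parts. One is a bound for the solution to the linear problem by an explicit function of $x_{n+1}$. The other is a test on cubes or, for convex $\Nl$, a capacitary inequality. The same condition yields solutions for signed data and for any continuous $\Nl$ dominated by a monotone function, and $\Nl(u)$ is then as integrable as the datum (Theorem \ref{T:exist}). The largest rearrangement-invariant space of data is found in Theorem \ref{T:ri}. It contains the space $L^E(\rn)$ of \cite{CDS}.

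The theory for powers suggests that the capacitary inequality should suffice by itself. This is false in general, and Theorem \ref{T:cap} identifies the convex nonlinearities for which it is true. For very fast growths it is instead the pointwise bound that decides solvability (Theorem \ref{T:fast}).

As an illustration, let $\Nl(t)=|t|^{p-1}t\,e^{|t|^\beta}$ with $p>q$ and $\beta>0$, and let $\mu\neq0$ be a finite nonnegative measure. Then \eqref{P} has a positive solution for a small multiple of $\mu$ if and only if
\begin{equation}\label{log}
\sup_{x\in\rn}\int_r^\infty\frac{\mu(B_s(x))}{s^{n-\ell}}\,\frac{ds}s\leq C\Big(\log\frac1r\Big)^{1/\beta}\qquad\text{for } 0<r\leq\tfrac12,
\end{equation}
for some constant $C$. The function $|x|^{-\ell}(\log\frac1{|x|})^{1/\beta}\chi_{B_{1/2}}$ satisfies the capacitary inequality, up to a constant, and violates \eqref{log}.

Two limitations should be stated. The criteria determine the largest solvable multiple of $\mu$ only up to a dimensional factor. Also, for sign-changing data, or for a nonlinearity that is merely dominated by a monotone function, they are only claimed to be sufficient.

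The main point of the proofs is that an arbitrary nonlinearity can be replaced with a majorant which grows faster than a fixed power $t^\gamma$, with $1<\gamma<q$. This is possible because a potential can only increase by a bounded factor from one dyadic scale to the next. We combine this observation with classical tools: dyadic Wolff inequalities \cite{HW}, the use of maximal functions with respect to the datum \cite{KS,PV}, the John--Str\"omberg iteration \cite{St}, Hedberg's splitting \cite{He}, and a minimax argument familiar from Nikishin--Maurey factorization.

Section \ref{S:back} fixes the notation, and Section \ref{S:main} contains the statements. Auxiliary lemmas are gathered in Section \ref{S:aux}, and the central estimate is proved in Section \ref{S:key}. The proofs of the theorems occupy Sections \ref{S:pf1} and \ref{S:pf2}. Harmonic and polyharmonic functions are treated together, since the arguments are the same.

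\section{Functional background}\label{S:back}

Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $n$ and $m$, and $\approx$ means equivalence up to such constants.

\subsection{Growth functions and Young functions}

A \emph{growth function} is a continuous non-decreasing function $g:[0,\infty)\to[0,\infty)$ with $g(0)=0$ and $g\not\equiv0$. We associate with it the functions
\[
J(t)=\int_0^t\frac{g(s)}{s^{q+1}}\,ds,\qquad \Theta(t)=t^{q-1}J(t),
\]
which also appear in \cite{JS}. Assume that
\begin{equation}\label{S}
J(1)<\infty .
\end{equation}
Then $\Theta$ maps $[0,\infty)$ continuously onto itself, and $\Theta(\theta t)\leq\theta^{q-1}\Theta(t)$ for $0\leq\theta\leq1$. Hence, for $r>0$, there is a unique number $\Lambda(r)>0$ such that
\[
r^\ell\,\Theta(\Lambda(r))=1 .
\]
One has $t\leq\Lambda(r)$ if and only if $r^\ell\Theta(t)\leq1$. Moreover, if $K\geq 1$, then
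\begin{equation}\label{Lam}
r^\ell\Theta(t)\leq K\quad\text{implies}\quad t\leq K^{\frac1{q-1}}\Lambda(r).
\end{equation}
The function $\Lambda$ is decreasing, whereas $r^\sigma\Lambda(r)=J(\Lambda(r))^{-1/(q-1)}$ is non-decreasing. If \eqref{S} fails, we set $\Lambda=0$.

The monotonicity of $g$ yields
\begin{equation}\label{gTheta}
g(t)\leq4t\,\Theta(2t)
\end{equation}
and $g(t/2)\leq2\int_0^tg(s)\frac{ds}s$. By the latter inequality, for every measurable $w\geq0$,
\begin{equation}\label{cake}
\int_{\rn}g(w/2)\,dx\leq2\int_0^\infty|\{w>t\}|\,g(t)\,\frac{dt}t .
\end{equation}

A Young function is a non-trivial, convex, left-continuous function $F:[0,\infty)\to[0,\infty]$ with $F(0)=0$. Finite-valued Young functions are growth functions. We write $\widetilde F(s)=\sup_{t\geq0}(st-F(t))$, and we denote by $L^F$ the Orlicz space with the Luxemburg norm. The notation $F\in\Delta_2$, also used for non-convex $F$, means that $F(2t)\leq KF(t)$ for some $K$ and all $t\geq0$. The notation $F\in\nabla_2$ means that $F(2t)\geq KF(t)$ for some $K>2$ and all $t\geq 0$.

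\subsection{Potentials, capacities and function spaces}

We write $B_r(x)$ for open balls in $\rn$, and $B_r=B_r(0)$. A \emph{cube} is a set $Q=\prod_{i=1}^n[a_i,a_i+r_Q)$. The restriction of a measure $\mu$ to a set $Z$ is $\mu_Z$, and $\|\mu\|=|\mu|(\rn)$. Functions are identified with the measures of which they are densities.

Let $\Gamma(z)=\frac\kappa2|z|^{-\sigma}$, with $\kappa=\kappa(n,m)>0$, be the fundamental solution of $(-\Delta)^m$ in $\R^{n+1}$. Set
\[
T\mu(x,r)=\kappa\int_{\rn}\frac{d\mu(y)}{(|x-y|^2+r^2)^{\sigma/2}}\quad\text{for }x\in\rn,\ r\geq0,\qquad I\mu=T\mu(\cdot,0).
\]
Let $\mu\geq0$. Elementary comparisons of kernels show that
\begin{gather}
T\mu(x,r)\approx\int_r^\infty\mu(B_s(x))\,s^{-\sigma-1}\,ds\qquad\text{for } r\geq0,\label{K1}\\
\frac c{|B_r|}\int_{B_r(x)}I\mu\,dy\leq T\mu(x,r)\leq C\inf_{|y-x|\leq r}I\mu(y)\qquad\text{for } r>0,\label{K2}\\
I\mu(y)\leq I\mu_{B_{2r}(x)}(y)+C\,T\mu(x,r)\qquad\text{for } y\in B_r(x).\label{K3}
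\end{gather}
If $0<T\mu(0,1)<\infty$, then $r\mapsto T\mu(x,r)$ is smooth in $(0,\infty)$ and decreases strictly from $I\mu(x)$ to $0$. Moreover, $r^\sigma T\mu(x,r)$ is non-decreasing in $r$, and is not smaller than $c\,\mu(\overline{B_r(x)})$. We also recall the classical estimate
\begin{equation}\label{weak}
|\{I\mu>t\}|\leq C(\|\mu\|/t)^q .
\end{equation}

If $g$ is a finite-valued Young function, the capacity of a compact set $Z\subset\rn$ is defined, as in \cite{AH,NV}, by
\[
\Capa_g(Z)=\inf\Big\{\int_{\rn}\widetilde g(h)\,dx:\ h\geq0,\ Ih\geq1\text{ on }Z\Big\}.
\]
For $g(t)=t^p$ it is a constant multiple of the Riesz capacity $\operatorname{cap}_{\ell,p'}$.

Let $f^\star$ be the symmetric decreasing rearrangement of $|f|$, and set $f^{**}(s)=\frac1s\sup_{|Z|=s}\int_Z|f|\,dx$. The rearrangement inequalities of Hardy--Littlewood and Riesz \cite[Chapter 3]{LL}, together with \eqref{K2}, give
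\begin{equation}\label{rearr}
T|f|(x,r)\leq Tf^\star(0,r),\qquad \frac1{|Z|}\int_ZI|f|\,dx\leq C\,Tf^\star(0,r)\quad\text{if }|Z|=|B_r|.
\end{equation}
Under \eqref{S}, we denote by $X_g$ the rearrangement-invariant space with norm
\begin{equation}\label{X}
\|f\|_{X_g}=\sup_{r>0}\frac1{\Lambda(r)}\int_{|B_r|}^\infty f^{**}(s)\,s^{\frac\ell n-1}\,ds\approx\sup_{r>0}\frac{Tf^\star(0,r)}{\Lambda(r)} .
\end{equation}
The equivalence follows from \eqref{K1}.

Finally, let $F$ be a Young function such that
\begin{equation}\label{F}
F\in\Delta_2\cap\nabla_2\qquad\text{and}\qquad\int_0\Big(\frac t{F(t)}\Big)^{\ell/\sigma}dt<\infty .
\end{equation}
Set $F_\diamond=F^{(n+1)/n}$ and $F_{n/\ell}=F\circ H^{-1}$, where $H(t)=\big(\int_0^t(s/F(s))^{\ell/\sigma}ds\big)^{1/q}$. By \cite[Lemma 5.2]{CDS}, the operator $T$ maps $L^F(\rn)$ into the Orlicz--Sobolev space $V^{\ell,(F_\diamond,F_{n/\ell})}(\rnp,\rn)$ of that paper, and
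\begin{equation}\label{lin}
\|\nabla\Delta^{m-1}Th\|_{L^{F_\diamond}(\rnp)}+\|Ih\|_{L^{F_{n/\ell}}(\rn)}\leq C_F\|h\|_{L^F(\rn)} .
\end{equation}
The left-hand side is the norm of $Th$ in that space.

\section{Main results}\label{S:main}

\subsection{Solvability for general data}

Let $B_R^+$ be the upper half of the ball in $\R^{n+1}$ of radius $R$ centered at $0$.

\begin{defn}\label{D:weak}{\bf [Weak solutions]}
A function $u$ is a weak solution to problem \eqref{P} if $u\in W^{1,1}(B_R^+)$ for every $R>0$, its trace $u(\cdot,0)$ satisfies $\Nl(u(\cdot,0))\in L^1_{\rm loc}(\rn)$,
\begin{equation}\label{decay}
\lim_{R\to\infty}R^{-n-1}\int_{B_R^+}|u|\,dx\,dx_{n+1}=0,
\end{equation}
and, with $\omega=\Nl(u(\cdot,0))\,dx+\mu$,
\begin{equation}\label{weakform}
\int_{\rnp}u\,(-\Delta)^m\varphi\,dx\,dx_{n+1}=\int_{\rn}\varphi(x,0)\,d\omega
\end{equation}
for every $\varphi\in C_c^\infty(\R^{n+1})$ which is even in $x_{n+1}$.
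\end{defn}

Condition \eqref{decay} prevents the addition of polynomials. Our criterion is based on the inequalities
\begin{gather}
T\mu(x,r)\leq\Lambda(r)\qquad\text{for }x\in\rn\text{ and }r>0,\label{height}\\
\int_Qg(I\mu_Q)\,dx\leq\mu(Q)\qquad\text{for every cube }Q,\label{test}\\
\mu(Z)\leq\Capa_g(Z)\qquad\text{for every compact set }Z.\label{cap}
\end{gather}

\begin{thm}\label{T:char}{\bf [Characterization of the data]}
Let $g$ be a growth function and let $\mu$ be a nonnegative Radon measure on $\rn$. Consider the following properties, the last one only when $g$ is convex.
\begin{enumerate}
\item[(i)] Problem \eqref{P}, with $\Nl(t)=g(|t|)$, has a nonnegative weak solution.
\item[(ii)] $I\big(g(2I\mu)\big)\leq I\mu<\infty$ a.e.\ in $\rn$.
\item[(iii)] $\mu$ satisfies \eqref{height} and \eqref{test}.
\item[(iv)] $\mu$ satisfies \eqref{height} and \eqref{cap}.
\end{enumerate}
There exists a constant $c_*=c_*(n,m)>0$ such that, if $\mu$ has one of these properties, then $c_*\mu$ has all of them. In particular, if \eqref{S} fails, then {\rm(i)} only holds for $\mu=0$.
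\end{thm}

We call $\mu\geq0$ \emph{admissible for $g$} if (i) holds for $\lambda\mu$ for some $\lambda>0$.

\begin{rem}\label{R}
(a) The proof uses (i) only through a measure $\omega$ such that $T\omega(0,1)<\infty$ and $g(I\omega)\,dx+\mu\leq\omega$. Hence the necessity part also applies when $\Nl\geq g$ in $[0,\infty)$. For $m=1$ it holds without \eqref{decay}. Indeed, the even extension of a nonnegative solution is superharmonic, and so equals $T\omega$ plus a nonnegative constant.

(b) If (i) is replaced with the existence of an a.e.\ finite solution $v\geq0$ to \eqref{IE}, then Theorems \ref{T:char}, \ref{T:ri}(b), \ref{T:cap} and \ref{T:fast} hold for every real $\ell\in(0,n)$, with the same proofs and any fixed $\kappa>0$. They thus cover the equation $(-\Delta)^{\ell/2}v=g(v)+\mu$ in $\rn$.

(c) If $\mu$ is admissible for $g_1$ and for $g_2$, and $g\leq K(g_1+g_2)$ for some constant $K$, then $\mu$ is admissible for $g$. This is shown at the end of the proof of Theorem \ref{T:char}.
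\end{rem}

\begin{thm}\label{T:exist}{\bf [Existence and regularity of solutions]}
Assume that $\Nl$ is continuous and that $|\Nl(t)|\leq g(|t|)$ for some growth function $g$. Let $\mu$ be a signed Radon measure such that $|\mu|/c_*$ has one of the properties {\rm(i)--(iv)}. Then problem \eqref{P} has a weak solution $u\in C^\infty(\rnp)$ such that
\[
|u-T\mu|\leq T|\mu|\qquad\text{in }\rnp .
\]
If $\mu\geq0$ and $\Nl\geq0$ in $[0,\infty)$, then $T\mu\leq u\leq2T\mu$. If $\mu$ is a function $f$, then
\begin{equation}\label{major}
\|\Nl(u(\cdot,0))\|_{L^F(\rn)}\leq\|f\|_{L^F(\rn)}
\end{equation}
for every Young function $F$. If, in addition, $F$ satisfies \eqref{F} and $f\in L^F(\rn)$, then
\begin{equation}\label{sob}
\|u\|_{V^{\ell,(F_\diamond,F_{n/\ell})}(\rnp,\rn)}\leq 2C_F\|f\|_{L^F(\rn)} .
\end{equation}
\end{thm}

\subsection{Explicit criteria}

\begin{thm}\label{T:ri}{\bf [Optimal rearrangement-invariant space]}
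Let $g$ be a growth function satisfying \eqref{S}.
\begin{enumerate}
\item[(a)] If $\|f\|_{X_g}\leq c$, then Theorem \ref{T:exist} applies to $\mu=f$.
\item[(b)] If $\mu=f^\star$ has property {\rm(i)}, then $\|f\|_{X_g}\leq C$.
\end{enumerate}
Consequently, $X_g$ is the largest rearrangement-invariant space in which all nonnegative functions of small norm have property {\rm(i)}.
\end{thm}

The setting of \cite{CDS} is as follows. Let $A(t)=\int_0^ta(s)\,ds$ be a finite-valued Young function, with $a$ non-decreasing and left-continuous. Assume that, for some $K>1$,
\begin{equation}\label{A}
\tfrac1Ka(A^{-1}(2t))\leq a(A^{-1}(t))\leq\tfrac12a(A^{-1}(Kt))\qquad\text{for }t\geq0,
\end{equation}
and set $E(t)=\int_0^{A^{-1}(t)}a(s)^{n/\ell}ds$.

\begin{cor}\label{C:orlicz}{\bf [Data in Orlicz spaces]}
Let $A$ satisfy \eqref{A}, and let $g(t)=A(t^q)$. Then \eqref{S} holds, and $L^E(\rn)$ is continuously embedded into $X_g$. Hence, if $\Nl$ is continuous, $|\Nl(t)|\leq A(|t|^q)$, and $\|f\|_{L^E(\rn)}$ is small enough, then \eqref{P} has a weak solution with $\mu=f$. It satisfies \eqref{sob} for $F=E$, and for every other $F$ as in \eqref{F} such that $f\in L^F(\rn)$.
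\end{cor}

This contains \cite[Theorems 3.2 and 3.13]{CDS}, with no Lipschitz assumption on $\Nl$. It also gives the regularity asserted in \cite[Theorems 3.3 and 3.14]{CDS}, with no assumption relating $F$ to $E$.

The last two theorems describe when one half of the criterion can be omitted.

\begin{thm}\label{T:cap}{\bf [Sufficiency of the capacitary inequality]}
Let $g$ be a finite-valued Young function satisfying \eqref{S}. Every nonnegative Radon measure fulfilling \eqref{cap} is admissible if and only if $J\in\Delta_2$. If $J\notin\Delta_2$, then there is a radially decreasing function which fulfills \eqref{cap} and is not admissible.
\end{thm}

The condition $J\in\Delta_2$ holds whenever $g\in\Delta_2$, and it fails for exponential growths. In particular, by Remark \ref{R}(b) with $\ell=2$, the capacitary condition on $\mu$ in \cite[Theorem 1.2]{NV} is not sufficient for the Laplace operator.

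\begin{thm}\label{T:fast}{\bf [Fast growths]}
Let $g$ be a growth function satisfying \eqref{S}. Assume that, for some $L>1$,
\begin{equation}\label{dini}
\int_1^\infty\frac{g(t)}{g(Lt)}\,\frac{dt}t<\infty,
\end{equation}
where $0/0=0$. Let $\mu\geq0$, and assume that either $\mu$ is finite or $g$ vanishes near $0$. Then $\mu$ is admissible if and only if $\sup_{x,r}T\mu(x,r)/\Lambda(r)<\infty$.
\end{thm}

In the examples, the constants depend on the parameters as well.

\begin{exam}\label{E:exp}
Let $g(t)=t^pe^{t^\beta}$, with $p>q$ and $\beta>0$. This is a Young function, and
\[
\Lambda(r)\approx\Big(\log\frac1r\Big)^{1/\beta}\quad\text{for }r\leq\tfrac12,\qquad \Lambda(r)\approx r^{-\frac\ell{p-1}}\quad\text{for }r\geq\tfrac12 .
\]
By Theorem \ref{T:fast} and \eqref{K1}, a finite measure is admissible if and only if \eqref{log} holds. Condition \eqref{log} is an integrated form of the sufficient condition of \cite{NV}.

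A general measure is admissible if and only if it satisfies \eqref{log} and $\mu(Z)\leq C\operatorname{cap}_{\ell,p'}(Z)$ for all compact sets $Z$. Necessity follows from Theorem \ref{T:char} and Remark \ref{R}(c), since $t^p\leq g(t)$. For sufficiency, note that $g(t)\leq e\,t^p+g_2(t)$ with $g_2=(g-g(1))_+$. Theorem \ref{T:cap} applies to $t^p$. Theorem \ref{T:fast} applies to $g_2$, whose function $\Lambda_2$ satisfies $\Lambda_2\geq\max\{1,\Lambda\}$. Remark \ref{R}(c) completes the argument.

The space $X_g$ contains the function which equals $|x|^{-\ell}(\log\frac1{|x|})^{1/\beta-1}$ near $0$, equals $|x|^{-\ell p'}$ near infinity, and is bounded elsewhere. For $m=1$, both behaviours are excluded by the space $L^E(\rn)$ of \cite[Example 3.11]{CDS}.

Finally, let $f=|x|^{-\ell}(\log\frac1{|x|})^{1/\beta}\chi_{B_{1/2}}$. Then $\int_{B_r}f\,dx\leq Cr^\sigma\Lambda(r)$, so a multiple of $f$ satisfies \eqref{cap}, by \eqref{iso} below. However, $Tf(0,r)\approx(\log\frac1r)^{1+1/\beta}$ as $r\to0$, and $f$ is not admissible.
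\end{exam}

\begin{exam}
Let $g(t)=t^q(\log(e+\frac1t))^{-b}$, with $b\geq0$. Assumption \eqref{A} forces $A(t)\leq Ct^{1+\varepsilon}$ near $0$ for some $\varepsilon>0$, so this nonlinearity is not covered by \cite{CDS}. Nonzero admissible measures exist if and only if $b>1$. In this case, $X_g$ consists of the functions $f$ such that
\[
sf^{**}(s)\leq C\Big(\log\frac1s\Big)^{-\frac1{q-1}}\ \text{ for }s\leq\tfrac12,\qquad sf^{**}(s)\leq C(\log s)^{\frac{b-1}{q-1}}\ \text{ for }s\geq2 .
\]
\end{exam}

\section{Auxiliary results on potentials and capacities}\label{S:aux}

We first reduce problem \eqref{P} to equation \eqref{IE} by a standard argument.

\begin{lem}\label{L:rep}
Let $\omega$ be a signed Radon measure on $\rn$.
\begin{enumerate}
\item[(a)] If $T|\omega|(0,1)<\infty$, then $u=T\omega$ is smooth in $\rnp$, belongs to $W^{\ell,1}(B_R^+)$ for every $R$, has trace $I\omega$, and satisfies \eqref{decay} and \eqref{weakform}.
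\item[(b)] If $\omega\geq0$, and $u$ satisfies \eqref{decay} and \eqref{weakform}, then $T\omega(0,1)<\infty$ and $u=T\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The derivatives of $\Gamma$ of order $j$ are $O(|z|^{-\sigma-j})$, and are locally integrable in $\R^{n+1}$ for $j\leq\ell$. This gives the regularity of $u$. By dominated convergence, $T\omega(\cdot,r)\to I\omega$ in $L^1_{\rm loc}(\rn)$ as $r\to0$. The identity \eqref{weakform} follows from Fubini's theorem, since the kernel of $T$ is $2\Gamma$ and $\varphi$ is even. By \eqref{K2}, the quantity in \eqref{decay} is at most $C\,T|\omega|(0,R)$, which tends to $0$.

(b) Let $\psi\in C_c^\infty(\R^{n+1})$ be nonnegative and even in $x_{n+1}$. Let $\eta$ be a smooth, radially non-increasing function which equals $1$ for $|z|\leq1$ and $0$ for $|z|\geq2$. Choose $\varphi=\eta(\cdot/R)\,(\Gamma*\psi)$ in \eqref{weakform}. Since $\sigma+2m=n+1$, for large $R$ the function $(-\Delta)^m\varphi-\psi$ is $O(R^{-n-1})$, and it vanishes for $|z|\geq2R$. By \eqref{decay} and monotone convergence,
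\[
\int_{\rnp}u\psi\,dx\,dx_{n+1}=\int_{\rn}(\Gamma*\psi)(y,0)\,d\omega(y)=\int_{\rnp}\psi\,T\omega\,dx\,dx_{n+1}.
\]
The conclusion follows, since $\psi$ is arbitrary.
\end{proof}

The next lemma gives the necessity of \eqref{height}. For $0<\ell<2$ and $g$ positive in $(0,\infty)$, it is contained in \cite[Theorem 1 and Corollary 1]{JS}, where $g$ need not be monotone. Monotonicity allows for a short proof for all orders.

\begin{lem}\label{L:height}
Let $g$ be a growth function. Let $\omega\geq0$ satisfy $0<T\omega(0,1)<\infty$ and $g(I\omega)\,dx\leq\omega$. Then \eqref{S} holds, and $T\omega(x,r)\leq C\Lambda(r)$ for $x\in\rn$ and $r>0$.
\end{lem}

\begin{proof}
We may take $x=0$. Set $U(s)=T\omega(0,s)$ and $M(s)=s^\sigma U(s)$. Since $M$ is non-decreasing, $-U'(s)\leq\sigma U(s)/s$. By \eqref{K2}, $I\omega(y)\geq b\,U(|y|)$ for some $b=b(n,m)>0$. Hence,
\begin{align*}
\int_{|y|>r}\frac{g(I\omega(y))}{M(|y|)^q}\,dy&\geq c\int_r^\infty\frac{g(bU(s))}{U(s)^q}\,\frac{ds}s\\
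&\geq\frac c\sigma\int_r^\infty\frac{g(bU(s))}{U(s)^{q+1}}\,(-U'(s))\,ds=\frac{c\,b^q}\sigma\,J(bU(r)).
\end{align*}
On the other hand, $\omega(\overline{B_s})\leq CM(s)$, and so $\omega(\{y\neq0:M(|y|)<t\})\leq Ct$ for $t>0$. Therefore,
\[
\int_{|y|>r}\frac{d\omega(y)}{M(|y|)^q}\leq C\int_0^{M(r)^{-q}}\tau^{-1/q}\,d\tau\leq C'M(r)^{1-q}=C'r^{-\ell}U(r)^{1-q}.
\]
As $g(I\omega)\,dx\leq\omega$, we obtain $r^\ell\Theta(bU(r))\leq C$. This proves \eqref{S}, and \eqref{Lam} concludes the proof.
\end{proof}

The capacitary inequality enters the proofs only through the following lemma.

\begin{lem}\label{L:half}
Let $g$ be a finite-valued Young function and let $\mu\geq0$ satisfy \eqref{cap}. For every bounded Borel set $Z$ there is a measure $0\leq\nu\leq\mu_Z$ such that
\begin{equation}\label{half}
\|\nu\|=\tfrac12\mu(Z)\qquad\text{and}\qquad\int_{\rn}g(I\nu)\,dx\leq\mu(Z).
\end{equation}
If \eqref{S} holds, then also $\mu(B_r(x))\leq Cr^\sigma\Lambda(r)$ for all $x$ and $r$.
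\end{lem}

\begin{proof}
We may assume that $M=\mu(Z)>0$. Let $\mathcal A$ be the set of those $\phi\in L^\infty(\mu_Z)$ with $0\leq\phi\leq1$ and $\int\phi\,d\mu_Z=M/2$. It is convex and weak$^*$ compact. Let $\mathcal B$ be the convex set of bounded, compactly supported functions $h\geq0$ with $\int\widetilde g(h)\,dx<\infty$. The functional
\[
\mathcal L(\phi,h)=\int\phi\,Ih\,d\mu_Z-\int_{\rn}\widetilde g(h)\,dx
\]
is affine and weak$^*$ continuous in $\phi$, and concave in $h$. By the minimax theorem \cite{Fan},
\[
\min_{\phi\in\mathcal A}\sup_{h\in\mathcal B}\mathcal L(\phi,h)=\sup_{h\in\mathcal B}\min_{\phi\in\mathcal A}\mathcal L(\phi,h).
\]

Given $h\in\mathcal B$, set $k=\max\{1,\frac2M\int\widetilde g(h)\,dx\}$. By convexity, $\int\widetilde g(h/k)\,dx\leq M/2$. By \eqref{cap} and inner regularity, $\mu(\{Ih\geq k\})\leq M/2$. Thus some $\phi\in\mathcal A$ vanishes on $\{Ih\geq k\}$, and for this $\phi$,
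\[
\mathcal L(\phi,h)\leq\frac{kM}2-\int_{\rn}\widetilde g(h)\,dx\leq\frac M2 .
\]
Consequently, there is $\phi\in\mathcal A$ such that $\mathcal L(\phi,h)\leq M/2$ for all $h\in\mathcal B$. Set $\nu=\phi\mu_Z$, and choose $h=g'(I\nu)\chi_{Z_j}$, where $g'$ is the right derivative and $Z_j=B_j\cap\{I\nu\leq j\}$. Equality holds in Young's inequality, so that $\mathcal L(\phi,h)=\int_{Z_j}g(I\nu)\,dx$. Letting $j\to\infty$ gives \eqref{half}.

If $Z=B_r(x)$, then $I\nu(y)\geq bM|y-x|^{-\sigma}$ for $|y-x|>r$, with $b=b(n,m)>0$. A change of variables in \eqref{half} gives $M\geq cM^qJ(bMr^{-\sigma})$, that is, $r^\ell\Theta(bMr^{-\sigma})\leq C$. The last assertion follows from \eqref{Lam}.
\end{proof}

\section{Boundedness properties of potentials for arbitrary growth functions}\label{S:key}

In this section, $g$ is a growth function satisfying \eqref{S}. Set $\gamma=\frac{1+q}2$, and define
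\[
G(t)=\int_0^t\Big(\frac ts\Big)^\gamma dg(s)=g(t)+\gamma\,t^\gamma\int_0^t\frac{g(s)}{s^{\gamma+1}}\,ds,\qquad D(t)=\frac{G(t)}t,
\]
with $G(0)=D(0)=0$. Both functions are non-decreasing, and
\begin{equation}\label{G}
g\leq G,\qquad G(\theta t)\leq\theta^\gamma G(t)\quad\text{for }0\leq\theta\leq1 .
\end{equation}
Since $\gamma<q$, we have $D(t)\leq g(t)/t+\gamma\,\Theta(t)$. Hence $D(t)\leq C\,\Theta(2t)$ by \eqref{gTheta}, and
\begin{equation}\label{D}
r^\ell D(t)\leq C\qquad\text{if }0\leq t\leq\tfrac12\Lambda(r).
\end{equation}

We use the $2^n$ dyadic lattices
\[
\mathcal D=\big\{2^k\big([0,1)^n+j+(-1)^ke\big):\ k\in\mathbb Z,\ j\in\mathbb Z^n\big\},\qquad e\in\{0,\tfrac13\}^n .
\]
Any two distinct points $x,y$ lie in a common cube, of side at most $C|x-y|$, from one of these lattices. Given a lattice $\mathcal D$ and a measure $\nu\geq0$, set
\[
V_Q\nu=c_0\sum_{R\supseteq Q}\frac{\nu(R)}{r_R^\sigma},\qquad V\nu(x)=c_0\sum_{Q\ni x}\frac{\nu(Q)}{r_Q^\sigma},
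\]
where all cubes belong to $\mathcal D$. If $x\in Q$ and $y\in\rn$, the sum of $r_R^{-\sigma}$ over the cubes $R\supseteq Q$ containing $y$ is at most $C\max\{r_Q,|x-y|\}^{-\sigma}$. We can thus fix $c_0=c_0(n,m)>0$ such that
\begin{equation}\label{V}
V_Q\nu\leq T\nu(x,r_Q)\ \text{ for }x\in Q,\qquad V\nu\leq I\nu\leq C\max_{\mathcal D}V\nu .
\end{equation}
If $\widehat Q$ is the parent of $Q$, a termwise comparison of the sums shows that
\begin{equation}\label{parent}
V_Q\nu\leq2^\sigma V_{\widehat Q}\nu .
\end{equation}

The following lemma is a version of Wolff's inequality. In its second part, the majorant $G=tD$ is controlled by $g$ itself.

\begin{lem}\label{L:wolff}
Let $\nu\geq0$ be a finite measure. Then
\begin{equation}\label{W1}
\int_{\rn}G(\tfrac12V\nu)\,dx\leq C\sum_{Q\in\mathcal D}r_Q^\ell\,D(V_Q\nu)\,\nu(Q),
\end{equation}
and, for every $P\in\mathcal D$,
\begin{equation}\label{W2}
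\sum_{Q\subseteq P}r_Q^\ell\,D(V_Q\nu)\,\nu(Q)\leq C\int_Pg(V\nu)\,dx+C\,r_P^\ell\,D(V_P\nu)\,\nu(P).
\end{equation}
\end{lem}

\begin{proof}
Write $V$ and $V_Q$ for $V\nu$ and $V_Q\nu$. For a.e.\ $x$ we have $V(x)<\infty$. The cubes $Q\ni x$ with $V_Q\leq\frac12V(x)$ contribute at most $\frac12V(x)$ to the sum defining $V(x)$, so the remaining ones contribute at least as much. Therefore,
\[
G(\tfrac12V(x))=\tfrac12V(x)\,D(\tfrac12V(x))\leq c_0\sum_{Q\ni x}\frac{\nu(Q)}{r_Q^\sigma}\,D(V_Q).
\]
An integration gives \eqref{W1}.

Next, let $R\in\mathcal D$. By \eqref{parent}, $V_Q\leq2^{j\sigma}V_R$ if $Q\subseteq R$ and $r_Q=2^{-j}r_R$. Since $\ell-\sigma(\gamma-1)=\ell/2$,
\begin{equation}\label{geo}
\sum_{Q\subseteq R}r_Q^\ell V_Q^{\gamma-1}\nu(Q)\leq\sum_{j\geq0}2^{-j\ell/2}\,r_R^\ell V_R^{\gamma-1}\nu(R)\leq C\,r_R^\ell V_R^{\gamma-1}\nu(R).
\end{equation}
By the definition of $D$, the left-hand side of \eqref{W2} equals
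\[
\int_0^\infty\Sigma(s)\,s^{-\gamma}\,dg(s),\qquad\text{where}\quad\Sigma(s)=\sum_{Q\subseteq P,\ V_Q>s}r_Q^\ell V_Q^{\gamma-1}\nu(Q).
\]
For $s<V_P$ we apply \eqref{geo} with $R=P$. This range contributes at most $Cr_P^\ell D(V_P)\nu(P)$.

For $s\geq V_P$, consider the maximal cubes $R\subseteq P$ with $V_R>s$. They are disjoint, are contained in $\{V>s\}$, and differ from $P$. Thus $V_R\leq2^\sigma s$, by \eqref{parent}. Also, $c_0r_R^\ell\nu(R)\leq V_R|R|$. By \eqref{geo},
\[
\Sigma(s)\leq C\sum_RV_R^\gamma|R|\leq C's^\gamma\,|\{x\in P:V(x)>s\}| .
\]
This range thus contributes at most $C'\int_Pg(V)\,dx$.
\end{proof}

We can now prove the estimate on which all our results rest.

\begin{prop}\label{P:key}
Let $K\geq1$, and let $\mu\geq0$ satisfy $T\mu(x,r)\leq K\Lambda(r)$ for $x\in\rn$ and $r>0$. Assume that for every cube $P$ there is a measure $0\leq\nu\leq\mu_P$ such that
\begin{equation}\label{H}
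\|\nu\|\geq\tfrac12\mu(P)\qquad\text{and}\qquad\int_Pg(I\nu/K)\,dx\leq K\mu(P).
\end{equation}
Then there are positive constants $\theta_0$ and $C$, depending only on $n$, $m$ and $K$, such that, for $0<\theta\leq\theta_0$,
\begin{align}
\int_{\rn}G(\theta I\nu)\,dx&\leq C\theta^\gamma\|\nu\|&&\text{whenever }0\leq\nu\leq\mu,\label{key1}\\
T\big(G(\theta I\mu)\big)&\leq C\theta^\gamma\,T\mu&&\text{in }\overline{\rnp},\label{key2}\\
G(\theta If)&\leq C\theta^\gamma\|f\|_{L^\infty(\rn)}&&\text{whenever }0\leq f\,dx\leq\mu.\label{key3}
\end{align}
\end{prop}

\begin{proof}
In this proof the constants may depend on $K$. On replacing $\mu$ with $\mu/K$, we may assume that \eqref{height} holds, and that the second inequality in \eqref{H} reads $\int_Pg(I\nu)\,dx\leq K^2\mu(P)$. By \eqref{G}, it suffices to prove each estimate for one value of $\theta$. We may assume that $\mu\neq0$. Fix a lattice $\mathcal D$ and set
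\[
b_Q=r_Q^\ell\,D(\tfrac1{16}V_Q\mu)\qquad\text{for }Q\in\mathcal D .
\]
By \eqref{V}, \eqref{height} and \eqref{D},
\begin{equation}\label{top}
r_P^\ell\,D(\tfrac12V_P\mu)\leq C\qquad\text{for }P\in\mathcal D .
\end{equation}

\emph{Step 1. There is a constant $C_1$ such that every $P\in\mathcal D$ contains a Borel set $Z$ with}
\begin{equation}\label{good}
\mu(Z)\geq\tfrac18\mu(P)\qquad\text{and}\qquad\sum_{x\in Q\subseteq P}b_Q\leq C_1\quad\text{for }x\in Z.
\end{equation}
Assume that $\mu(P)>0$, and let $\nu$ be as in \eqref{H}. Inequality \eqref{W2} for $\nu/2$, together with \eqref{V} and \eqref{top}, gives
\begin{equation}\label{en}
\int_P\ \sum_{x\in Q\subseteq P}r_Q^\ell\,D(\tfrac12V_Q\nu)\,d\nu(x)\leq C\mu(P).
\end{equation}
Remove from $P$ all cubes $R\subseteq P$ with $\nu(R)<\frac14\mu(R)$. The maximal ones are disjoint, so the remaining set has $\nu$-measure at least $\frac14\mu(P)$. By Chebyshev's inequality, it has a subset $Z$, with $\mu(Z)\geq\nu(Z)\geq\frac18\mu(P)$, on which the integrand in \eqref{en} does not exceed $8C$.

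Let $x\in Z$ and $x\in Q\subseteq P$. Then $\mu(R)\leq4\nu(R)$ whenever $Q\subseteq R\subseteq P$, and hence $V_Q\mu\leq4V_Q\nu+V_P\mu$. It follows that $\frac1{16}V_Q\mu\leq\max\{\frac12V_Q\nu,\frac12V_P\mu\}$. By \eqref{top},
\[
b_Q\leq r_Q^\ell\,D(\tfrac12V_Q\nu)+C(r_Q/r_P)^\ell .
\]
Summing over $Q$ gives \eqref{good}.

\emph{Step 2. For every $P\in\mathcal D$,}
\begin{equation}\label{carl}
\sum_{Q\subseteq P}b_Q\,\mu(Q)\leq8C_1\mu(P).
\end{equation}
Assume that $\mu(P)>0$. Consider the maximal cubes $S\subseteq P$ such that $\sum_{S\subseteq Q\subseteq P}b_Q>C_1$. They do not meet the set $Z$ from Step 1. Hence they differ from $P$, and $\sum_S\mu(S)\leq\frac78\mu(P)$. The sum of $b_Q\chi_Q$ over the cubes $Q\subseteq P$ not contained in any $S$ is everywhere at most $C_1$. These cubes thus contribute at most $C_1\mu(P)$ to \eqref{carl}.

Repeat the construction in each $S$ with $\mu(S)>0$, and so on. The stopping cubes of generation $k$ have side at most $2^{-k}r_P$, so every $Q\subseteq P$ with $\mu(Q)>0$ is counted at some stage. The total is at most $C_1\sum_{k\geq0}(7/8)^k\mu(P)$.

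\emph{Step 3. Proof of \eqref{key1}.} Let $0\leq\nu\leq\mu$ be finite. For $\mu(Q)>0$, set $\tau_Q=\sup_{R\supseteq Q}\nu(R)/\mu(R)\leq1$. Then $\nu(Q)\leq\tau_Q\mu(Q)$ and $V_Q\nu\leq\tau_QV_Q\mu$. By \eqref{G},
\[
\sum_Qr_Q^\ell\,D(\tfrac1{16}V_Q\nu)\,\nu(Q)\leq\sum_Q\tau_Q^\gamma\,b_Q\,\mu(Q)=\gamma\int_0^1\tau^{\gamma-1}\sum_{\tau_Q>\tau}b_Q\,\mu(Q)\,d\tau .
\]
Given finitely many cubes with $\tau_Q>\tau$, there are disjoint cubes $R$ with $\nu(R)>\tau\mu(R)$ such that each of the given cubes lies in one of them. By \eqref{carl}, the last sum is therefore at most $8C_1\|\nu\|/\tau$. Since $\gamma>1$, the integral is at most $C\|\nu\|$.

Now \eqref{W1}, applied to $\nu/16$, gives $\int_{\rn}G(\frac1{32}V\nu)\,dx\leq C\|\nu\|$. This holds for each of the $2^n$ lattices, and \eqref{key1} follows from \eqref{V}.

\emph{Step 4. Proof of \eqref{key2}.} By \eqref{K2}, it suffices to prove the estimate on the boundary. Fix $x$ with $I\mu(x)<\infty$, and set $U(r)=T\mu(x,r)$. We use \eqref{K3}, the inequality $G(s+t)\leq G(2s)+G(2t)$, and \eqref{key1} with $\nu=\mu_{B_{2r}(x)}$. For a sufficiently small fixed $\theta$, they give
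\[
\int_{B_r(x)}G(\theta I\mu)\,dy\leq C\mu(B_{2r}(x))+Cr^nG(\tfrac14U(r)).
\]
Hence, by \eqref{K1},
\[
I\big(G(\theta I\mu)\big)(x)\leq CI\mu(x)+C\int_0^\infty G(\tfrac14U(r))\,r^{\ell-1}\,dr .
\]
For each integer $k$ with $2^k<I\mu(x)$, let $r_k$ be defined by $U(r_k)=2^k$. Every $r>0$ satisfies $2^k\leq U(r)<2^{k+1}$ for one such $k$. In that case $r\leq r_k$ and, by \eqref{height} and \eqref{D},
\[
G(\tfrac14U(r))\leq G(\tfrac12U(r_k))\leq C\,2^kr_k^{-\ell}.
\]
The last integral is thus at most $C\sum_{2^k<I\mu(x)}2^k\leq2C\,I\mu(x)$.

\emph{Step 5. Proof of \eqref{key3}.} Assume that $0<\|f\|_{L^\infty}<\infty$, and fix $x$. By continuity, there is $r>0$ such that $r^\ell\|f\|_{L^\infty}=Tf(x,r)$. By \eqref{K3},
\[
If(x)\leq Cr^\ell\|f\|_{L^\infty}+C\,Tf(x,r)=2C\,Tf(x,r).
\]
Since $Tf(x,r)\leq\Lambda(r)$, inequality \eqref{D} gives $G(\frac12Tf(x,r))\leq Cr^{-\ell}Tf(x,r)=C\|f\|_{L^\infty}$. The proof is complete.
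\end{proof}

\section{Proofs of Theorems \ref{T:char} and \ref{T:exist}: general data}\label{S:pf1}

We begin with the fixed-point argument.

\begin{lem}\label{L:fix}
Let $\Nl$ be continuous, with $|\Nl(t)|\leq g(|t|)$. Let $\mu$ be a signed Radon measure such that $|\mu|$ has property {\rm(ii)}. Then there is a function $h$ such that
\[
|h|\leq g(2I|\mu|)\qquad\text{and}\qquad h=\Nl(Ih+I\mu)\qquad\text{a.e.\ in }\rn,
\]
and $u=Th+T\mu$ is a weak solution to \eqref{P}. If $\mu\geq0$ and $\Nl\geq0$ in $[0,\infty)$, one can take $h\geq0$.
\end{lem}

\begin{proof}
Set $w=g(2I|\mu|)$. Since $Iw\leq I|\mu|<\infty$ a.e., we have $T|\mu|(0,1)<\infty$, and $w$ belongs to $Y=L^1(\rn,(1+|x|)^{-\sigma}dx)$. The set $\mathcal K=\{h\in Y:|h|\leq w\}$ is closed and convex. If $h\in\mathcal K$, then $|Ih+I\mu|\leq2I|\mu|$ a.e. Hence $\mathcal S(h)=\Nl(Ih+I\mu)$ maps $\mathcal K$ into itself.

Let $h_j=\phi_jw$, with $|\phi_j|\leq1$, be a sequence in $\mathcal K$. Along a subsequence, $\phi_j\to\phi$ weak$^*$ in $L^\infty(\rn)$. Set $h=\phi w$. Then $Ih_j(x)\to Ih(x)$ at every point where $Iw(x)<\infty$. By dominated convergence, $\mathcal S(h_j)\to\mathcal S(h)$ in $Y$. Moreover, if $h_j$ converges in $Y$, its limit is $h$. Thus $\mathcal S$ is continuous and $\mathcal S(\mathcal K)$ is relatively compact.

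Schauder's theorem provides a fixed point, and Lemma \ref{L:rep}(a) shows that $u$ is a weak solution. For the last assertion, replace $\mathcal K$ with $\{h\in Y:0\leq h\leq w\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:char}]
All the properties hold for $\mu=0$, so let $\mu\neq0$. By Lemma \ref{L:fix}, (ii) implies (i). We claim that each of (i), (iii) and (iv) implies \eqref{S} and provides a measure $\omega\geq\mu$ satisfying the assumptions of Proposition \ref{P:key} with $K=K(n,m)$.

Under (i), take $\omega=g(u(\cdot,0))\,dx+\mu$. By Lemma \ref{L:rep}, $u(\cdot,0)=I\omega$. Lemma \ref{L:height} gives \eqref{S} and $T\omega\leq C\Lambda$. Moreover, $\int_Pg(I\omega_P)\,dx\leq\int_Pg(I\omega)\,dx\leq\omega(P)$, so that \eqref{H} holds with $\nu=\omega_P$.

Under (iii) or (iv), condition \eqref{height} forces $\Lambda\neq0$, which is \eqref{S}. We take $\omega=\mu$. Then \eqref{H} holds with $\nu=\mu_P$ in the former case, and by Lemma \ref{L:half} in the latter. The claim is proved.

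Inequality \eqref{key1} for $\omega$, with $\nu=\mu_P$, shows that $\mu$ itself satisfies the assumptions of Proposition \ref{P:key}, with another constant $K=K(n,m)$. Apply the proposition to $\mu$, and choose $c_*$ so small that $c_*K\leq1$, $4c_*\leq\theta_0$ and $C(4c_*)^\gamma\leq c_*$. Since $g\leq G$, the measure $\mu'=c_*\mu$ satisfies \eqref{height} and
\begin{equation}\label{final}
\begin{gathered}
T\big(g(2I\mu')\big)\leq T\mu',\qquad\int_{\rn}g(4I\nu)\,dx\leq\|\nu\|\quad\text{if }0\leq\nu\leq\mu',\\
g(4If)\leq\|f\|_{L^\infty(\rn)}\quad\text{if }0\leq f\,dx\leq\mu'.
\end{gathered}
\end{equation}
Hence $\mu'$ has the properties (ii) and (iii), and therefore (i). Finally, let $g$ be convex, let $Z$ be compact, and let $h\geq0$ satisfy $Ih\geq1$ on $Z$. By Young's inequality and \eqref{final},
\[
2\mu'(Z)\leq\int_{\rn}2h\,I\mu'_Z\,dx\leq\int_{\rn}\widetilde g(h)\,dx+\int_{\rn}g(2I\mu'_Z)\,dx\leq\int_{\rn}\widetilde g(h)\,dx+\mu'(Z).
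\]
Thus $\mu'$ has property (iv).

As for Remark \ref{R}(c), inequality \eqref{key2} for $g_1$ and $g_2$ gives $I(g(2\lambda I\mu))\leq C'\lambda^\gamma I\mu$ for small $\lambda$, with $C'$ independent of $\lambda$. Hence $\lambda\mu$ has property (ii) for small $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exist}]
We may assume that $\mu\neq0$. By the previous proof, \eqref{height} and \eqref{final} hold for $\mu'=|\mu|$. Let $h$ and $u$ be given by Lemma \ref{L:fix}. Then $u$ is smooth in $\rnp$, and
\[
|u-T\mu|=|Th|\leq T\big(g(2I|\mu|)\big)\leq T|\mu| .
\]
If $h\geq0$, then also $u\geq T\mu$.

Let $\mu=f$. Given $\tau>0$, set $f_1=(|f|-\tau)_+$ and $f_2=\min\{|f|,\tau\}$. By \eqref{final},
\[
|h|\leq g(2If_1+2If_2)\leq g(4If_1)+g(4If_2)\leq g(4If_1)+\tau,
\]
and hence, by \eqref{final} again,
\[
\int_{\rn}(|h|-\tau)_+\,dx\leq\int_{\rn}(|f|-\tau)_+\,dx .
\]
Every Young function is an increasing limit of positive linear combinations of the functions $t\mapsto(t-\tau)_+$, $\tau>0$. Thus $\int F(|h|/\lambda)\,dx\leq\int F(|f|/\lambda)\,dx$ for every $\lambda>0$. This proves \eqref{major}, since $h=\Nl(u(\cdot,0))$. Inequality \eqref{sob} follows from \eqref{major} and \eqref{lin}, as $u=T(h+f)$.
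\end{proof}

\section{Proofs of Theorems \ref{T:ri}, \ref{T:cap} and \ref{T:fast}: explicit criteria}\label{S:pf2}

\begin{proof}[Proof of Theorem \ref{T:ri}]
(a) Let $0\leq h\leq|f|$, with $M=\int h\,dx\in(0,\infty)$. Let $Z\subset\{Ih>t\}$ have measure $|B_r|$. If $\|f\|_{X_g}$ does not exceed a small constant depending on $n$ and $m$, then \eqref{rearr} and \eqref{X} show that $|f|$ satisfies \eqref{height}, and that
\[
t\leq C\,Th^\star(0,r)\leq C\,Tf^\star(0,r)\leq\Lambda(r).
\]
Hence $r^n\leq\Theta(t)^{-n/\ell}=t^{-q}J(t)^{-n/\ell}$. Together with \eqref{weak}, this gives
\[
|\{Ih>t\}|\leq Ct^{-q}\min\{J(t)^{-n/\ell},M^q\}.
\]
By \eqref{cake} and the substitution $s=J(t)$,
\[
\int_{\rn}g(\tfrac12Ih)\,dx\leq C\int_0^\infty\min\{s^{-n/\ell},M^q\}\,ds=C'M .
\]
The choice $h=|f|\chi_P$ shows that $|f|$ satisfies the assumptions of Proposition \ref{P:key} with $K=K(n,m)$. By \eqref{key1}, the function $c|f|$ has property (iii) for some $c=c(n,m)$. Part (a) follows by the homogeneity of the norm.

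(b) By Theorem \ref{T:char}, $c_*Tf^\star(0,r)\leq\Lambda(r)$ for all $r$, and \eqref{X} applies. The final assertion follows because $f$ and $f^\star$ have the same norm in any rearrangement-invariant space.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:orlicz}]
Here the constants may depend on $A$. By \cite[Lemmas 4.5 and 4.6]{CDS}, $E$ is a Young function satisfying \eqref{F}, and
\begin{equation}\label{En}
\int_0^{t^q}a(s)^{n/\ell}\,ds\leq E_{n/\ell}(Ct)\qquad\text{for }t\geq0 .
\end{equation}
If $A(s)>0$, the second inequality in \eqref{A} with $t=A(s)$, and the inequality $KA(s)\leq A(Ks)$, give $a(s)\leq\frac12a(Ks)$. If $A(s)=0$, then $a(s)=0$ and the same is true. Therefore,
\[
J(t)=\frac1q\int_0^{t^q}\frac{A(s)}{s^2}\,ds\leq\frac1q\int_0^{t^q}\frac{a(s)}s\,ds\leq Ca(t^q).
\]
This proves \eqref{S}. By \eqref{En},
\[
\Theta(t)^{n/\ell}\leq Ct^qa(t^q)^{n/\ell}\leq C\int_0^{2t^q}a(s)^{n/\ell}\,ds\leq CE_{n/\ell}(C't).
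\]
Let $\|f\|_{L^E}\leq1$. By \eqref{lin}, $\int E_{n/\ell}(c\,If^\star)\,dx\leq1$. On restricting the integral to $B_r$ and using \eqref{K2}, we obtain $r^n\Theta(c'Tf^\star(0,r))^{n/\ell}\leq C$. By \eqref{Lam} and \eqref{X}, $\|f\|_{X_g}\leq C$. The remaining assertions follow from Theorems \ref{T:ri} and \ref{T:exist}.

The solution has the form $T(h+f)$ with $h+f\in L^E(\rn)$. It therefore also satisfies the integral identities of \cite[Definitions 3.1 and 3.12]{CDS}, as verified for such potentials in \cite[Sections 6 and 7]{CDS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:cap}]
Assume that $J\in\Delta_2$. Then $\Theta(2t)\leq L^\ell\Theta(t)$ for some $L>1$ and all $t$. The choice $t=\frac12\Lambda(r)$ gives $\Lambda(Lr)\leq\frac12\Lambda(r)$. If $\mu$ satisfies \eqref{cap}, then, by \eqref{K1} and Lemma \ref{L:half},
\[
T\mu(x,r)\leq C\int_r^\infty\Lambda(s)\,\frac{ds}s\leq2C(\log L)\,\Lambda(r).
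\]
Thus a multiple of $\mu$ has property (iv), and $\mu$ is admissible.

For the converse, we first show that
\begin{equation}\label{iso}
\Capa_g(Z)\geq c\,r^\sigma\Lambda(r)\qquad\text{if $Z$ is compact and }|Z|=|B_r| .
\end{equation}
Let $h=r^{-\ell}\Lambda(r)\chi_Z$. Since $\Lambda(s)$ decreases and $s^\sigma\Lambda(s)$ does not,
\[
Th^\star(0,s)\leq C\Lambda(r)\min\{1,(r/s)^\sigma\}\leq C\Lambda(s)\qquad\text{for }s>0 .
\]
Hence $\|h\|_{X_g}\leq C$. By Theorems \ref{T:ri} and \ref{T:char}, $ch$ satisfies \eqref{cap} for some $c=c(n,m)$, and \eqref{iso} follows.

Now assume that $J\notin\Delta_2$. For $k\geq1$, choose $t_k>0$ such that $\Theta(2t_k)>L_k^\ell\,\Theta(t_k)$, where $\log L_k=4^k$. Set $r_k=\Theta(2t_k)^{-1/\ell}$ and $R_k=L_kr_k$. Then $\Lambda(r_k)=2t_k$ and $\Lambda(R_k)\geq t_k$. Define
\[
f_k(x)=t_k|x|^{-\ell}\chi_{B_{R_k}}(x),\qquad f=\sum_{k\geq1}2^{-k}f_k .
\]
Let $Z$ be compact with $|Z|=|B_r|$, and set $\rho=\min\{r,R_k\}$. Then $t_k\leq\Lambda(\rho)$, and by \eqref{iso},
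\[
\int_Zf_k\,dx\leq\int_{B_\rho}f_k\,dx=Ct_k\rho^\sigma\leq C\rho^\sigma\Lambda(\rho)\leq Cr^\sigma\Lambda(r)\leq C'\Capa_g(Z).
\]
Thus $f$ is locally integrable and radially decreasing, and $f/C'$ satisfies \eqref{cap}. On the other hand,
\[
Tf(0,r_k)\geq c\,2^{-k}t_k\int_{r_k<|x|<R_k}\frac{dx}{|x|^n}=c'\,2^k\Lambda(r_k).
\]
No positive multiple of $f$ satisfies \eqref{height}. By Theorem \ref{T:char}, $f$ is not admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:fast}]
Necessity follows from Theorem \ref{T:char}. For sufficiency, we may assume that $T\mu\leq\varepsilon\Lambda$, where $\varepsilon\in(0,1)$ is small in terms of $n$, $m$ and $L$. Let $0\leq\nu\leq\mu$ be finite.

Given $t>0$ with $g(t)>0$, set $r=\Theta(2Lt)^{-1/\ell}$, so that $\Lambda(r)=2Lt$. By \eqref{K3} and the choice of $\varepsilon$,
\[
I\nu(x)\leq I\nu_{B_{2r}(x)}(x)+\frac t2\qquad\text{for }x\in\rn .
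\]
By Fubini's theorem, the first term on the right-hand side has integral $Cr^\ell\|\nu\|$ over $\rn$. Chebyshev's inequality and \eqref{gTheta} give
\begin{equation}\label{dist}
|\{I\nu>t\}|\leq\frac{C\|\nu\|}{t\,\Theta(2Lt)}\leq\frac{4CL\|\nu\|}{g(Lt)} .
\end{equation}
We claim that
\[
\int_0^\infty|\{I\nu>t\}|\,g(t)\,\frac{dt}t\leq K\|\nu\|
\]
for some $K$ independent of $\nu$. The integral over $(1,\infty)$ is controlled by \eqref{dist} and \eqref{dini}. If $g$ vanishes near $0$, the integral over $(0,1)$ is also controlled by \eqref{dist}, since $g(t)\leq g(Lt)$. If $\mu$ is finite, it is at most $CJ(1)\|\mu\|^{q-1}\|\nu\|$, by \eqref{weak}. This proves the claim.

By \eqref{cake} with $w=I\mu_P$, the measure $\mu$ satisfies the assumptions of Proposition \ref{P:key}. By \eqref{key2}, $\lambda\mu$ has property (ii) for small $\lambda>0$, and so $\mu$ is admissible.
\end{proof}

\begin{thebibliography}{99}

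\bibitem{AH} D.~R. Adams and L.~I. Hedberg, \emph{Function spaces and potential theory}, Springer, Berlin, 1996.

\bibitem{AP} D.~R. Adams and M. Pierre, Capacitary strong type estimates in semilinear problems, \emph{Ann. Inst. Fourier} 41 (1991), 117--135.

\bibitem{Ag} N. Aguirre, $p$-harmonic functions in $\mathbb R^N_+$ with nonlinear Neumann boundary conditions and measure data, arXiv:1901.00790.

\bibitem{AGQ} S. Alarc\'on, J. Garc\'ia-Meli\'an and A. Quaas, Optimal Liouville theorems for supersolutions of elliptic equations with the Laplacian, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 16 (2016), 129--158.

\bibitem{AL} M.~F. de Almeida and L.~S.~M. Lima, Nonlinear boundary problem for harmonic functions in higher dimensional Euclidean half-spaces, arXiv:1807.04122.

\bibitem{BP} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 2 (1985), 185--212.

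\bibitem{BC} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, \emph{Boll. Unione Mat. Ital.} (8) 1-B (1998), 223--262.

\bibitem{CDS} A. Cianchi, G.~Y. Diebou and L. Slav\'ikov\'a, Strongly nonlinear Robin problems for harmonic and polyharmonic functions in the half-space, \emph{Adv. Calc. Var.} (2025), doi:10.1515/acv-2024-0077. Statements are numbered as in arXiv:2406.15257.

\bibitem{Fan} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{GV} A. Grigor'yan and I.~E. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, arXiv:1707.09596.

\bibitem{He} L.~I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36 (1972), 505--510.

\bibitem{HW} L.~I. Hedberg and T.~H. Wolff, Thin sets in nonlinear potential theory, \emph{Ann. Inst. Fourier} 33 (1983), 161--187.

\bibitem{JS} M. Jleli and B. Samet, Sharp integral Liouville dichotomy for fractional semilinear inequalities, arXiv:2612.14639.

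\bibitem{KV} N.~J. Kalton and I.~E. Verbitsky, Nonlinear equations and weighted norm inequalities, \emph{Trans. Amer. Math. Soc.} 351 (1999), 3441--3497.

\bibitem{KS} R. Kerman and E. Sawyer, The trace inequality and eigenvalue estimates for Schr\"odinger operators, \emph{Ann. Inst. Fourier} 36 (1986), 207--228.

\bibitem{LL} E.~H. Lieb and M. Loss, \emph{Analysis}, 2nd ed., American Mathematical Society, Providence, 2001.

\bibitem{MW} S. Ma and Z. Wang, Quasilinear equations with exponential reactions and measure data on Carnot groups, arXiv:2609.19704.

\bibitem{MV} V.~G. Maz'ya and I.~E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, \emph{Ark. Mat.} 33 (1995), 81--115.

\bibitem{NV} Q.-H. Nguyen and L. V\'eron, Quasilinear and Hessian type equations with exponential reaction and measure data, \emph{Arch. Ration. Mech. Anal.} 214 (2014), 235--267; arXiv:1305.4332.

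\bibitem{PV} N.~C. Phuc and I.~E. Verbitsky, Quasilinear and Hessian equations of Lane--Emden type, \emph{Ann. of Math.} 168 (2008), 859--914.

\bibitem{St} J.-O. Str\"omberg, Bounded mean oscillation with Orlicz norms and duality of Hardy spaces, \emph{Indiana Univ. Math. J.} 28 (1979), 511--544.

\end{thebibliography}

\end{document}
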